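\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Redundancy of $\ell$-Read Codes with Minimum Distance at Most Six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a simple model of nanopore sequencing, a $q$-ary sequence of length $n$ is observed through the compositions of its windows of length $\ell$. An $\ell$-read $(n,d)_q$-code is a code whose observations have pairwise Hamming distance at least $d$. For $\ell=2$, Sun and Ge bounded the optimal redundancy for $d\le5$, leaving gaps of order $\log\log n$ for $d=5$ and for nonbinary codes with $d=4$. We close these gaps and extend the results to every read length and to $d=6$. For all fixed $q,\ell\ge2$, the optimal redundancy is $\log_q\log_q n+O(1)$ when $d=4$ and $\log_q n+O(1)$ when $d\in\{5,6\}$. Redundancy $\log_q n+O(1)$ is impossible when $d\ge7$. For $\ell=2$, we also show that the optimal redundancy is $\log_q\log_q n+o(1)$ when $d=3$, and when $d=4$ and $q=2$. The codes of distance six come from a recursive concatenation that uses a finite-field Kakeya construction to keep the total loss over all levels bounded.
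\end{abstract}

\section{Introduction}

\IEEEPARstart{N}{anopore} sequencers are attractive for reading data stored in DNA because they are portable and handle long strands. Several nucleotides occupy the pore at once, so each measurement depends on a window of the strand, and the measurements are noisy \cite{Mao}. Banerjee \emph{et al.} \cite{B1} modelled this by the $\ell$-read vector, which lists the multi-sets of symbols in the windows of length $\ell$, and studied substitutions in that vector. Related channels with synchronization errors are treated in \cite{XC,YG1}.

Let $\rho_{q,\ell}(n,d)$ be the least redundancy of a $q$-ary code of length $n$ whose $\ell$-read vectors have minimum Hamming distance at least $d$. The case $\ell\ge3$, $d=3$ was studied in \cite{B1} and settled up to $o(1)$ by Sun and Ge \cite{SG}. For $\ell=2$, Sun and Ge treated $d\in\{3,4,5\}$, with the results shown in Table~\ref{tab}. In particular,
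\[
\log_q n-O(1)\le\rho_{q,2}(n,5)\le\log_q n+4\log_q\log_q n+O(1).
\]
A later paper \cite{B2} gives binary codes of distance $2t+1$ with redundancy $t\log_2n+O(1)$ and states a matching lower bound for $t,\ell\ge2$. That lower bound cannot hold for $t=2$: it conflicts with \cite{SG} when $\ell=2$, and with our results for every $\ell$.

We determine $\rho_{q,\ell}(n,d)$ up to an additive constant for all $d\le6$. For fixed $q,\ell\ge2$,
\begin{equation}\label{eq:main}
\rho_{q,\ell}(n,d)=
\begin{cases}
\log_q\log_q n+O(1), & d\in\{3,4\},\\
\log_q n+O(1), & d\in\{5,6\}.
\end{cases}
\end{equation}
For $\ell=2$, we also find the constant when $d=3$, and when $d=4$ and $q=2$. The result for $d=3$ settles, up to $o(1)$, the redundancy of $q$-ary single-insertion reconstruction codes with two reads \cite{Cai}.

The second line of \eqref{eq:main} is the main result. Two errors in a read vector can conceal a change of a whole periodic segment, and such segments have length up to $\Theta(\log n)$ in a typical sequence. Recording the length of the changed segment in a separate checksum already costs about $\log_q\log_q n$ symbols. Ye and Ge \cite{YG2} recently removed a term of this order for bursts of deletions of bounded length. Here the length is unbounded, and we use a different method.

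The method builds on several known ideas. We concatenate an inner partition with an outer Hamming-type code, as Kabatiansky and Panchenko \cite{KP} do. To deal with atypical blocks, we use the two-to-one map $\xi\mapsto s\xi+\xi^2$ behind the Kakeya sets of Kopparty, Saraf and Sudan \cite{SS}, together with a hierarchical notion of sparse faults of the kind used in reliable computation \cite{Gacs}.

Section~\ref{sec:pre} contains the preliminaries, and Section~\ref{sec:char} describes sequences with close read vectors. Section~\ref{sec:lower} proves lower bounds for every $d$. Sections~\ref{sec:34} and~\ref{sec:56} give the constructions for $d\le4$ and $d\le6$, respectively. Section~\ref{sec:concl} lists what remains open.

\begin{table}[h]
\renewcommand\arraystretch{1.4}
\caption{Optimal redundancy of $\ell$-read $(n,d)_q$-codes. Logarithms are to base $q$, and $o(1)$ terms are suppressed.}
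\label{tab}
\centering
\begin{tabular}{cccc}
\hline\hline
Parameters & Bounds of \cite{SG} for $\ell=2$ & This paper & Reference\\
\hline
$d=3$, $q\ge2$ & $\log\log n$ to $\log\log n+\log(q/2)$ & $\log\log n$ for $\ell=2$ & Corollary~\ref{cor:34}\\
$d=4$, $q=2$ & $\log\log n$ to $\log\log n+\log6$ & $\log\log n$ for $\ell=2$ & Corollary~\ref{cor:34}\\
$d=4$, $q\ge2$ & $\log\log n$ to $2\log\log n+O(1)$ & $\log\log n+O(1)$ for all $\ell\ge2$ & Corollary~\ref{cor:34}\\
$d=5$, $q\ge2$ & $\log n+O(1)$ to $\log n+4\log\log n+O(1)$ & $\log n+O(1)$ for all $\ell\ge2$ & Corollary~\ref{cor:56}\\
$d=6$, $q\ge2$ & not treated & $\log n+O(1)$ for all $\ell\ge2$ & Corollary~\ref{cor:56}\\
\hline\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

The integers $q,\ell\ge2$ are fixed, and implied constants may depend on them. Let $\Sigma_q=\{0,\ldots,q-1\}$ and $[i,j]=\{i,\ldots,j\}$. The $i$-th entry of $\bx\in\Sigma_q^n$ is $x[i]$, with $x[i]=0$ for $i\notin[1,n]$. The substring of $\bx$ on an interval $I$ is $\bx[I]$. For distinct symbols $a,b$, the \emph{alternating sequence} $abab\cdots$ of length $t$ is denoted by $\boldsymbol{\alpha}_t(ab)$. We write $d_H$ for the Hamming distance. We often use the fact that a Hamming ball of radius $t$ in $\Sigma_q^m$ has at most $(qm)^t$ elements.

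\subsection{Models and Codes}

\begin{definition}
The \emph{composition} of a sequence is the multi-set of its symbols. The \emph{$\ell$-read vector} $\mathcal{R}_\ell(\bx)$ of $\bx\in\Sigma_q^n$ has length $n+\ell-1$, and its $i$-th entry is the composition of $\bx[i-\ell+1,i]$. Put
\[
d_\ell(\bx,\by)=d_H(\mathcal{R}_\ell(\bx),\mathcal{R}_\ell(\by)).
\]
A set $\cC\subseteq\Sigma_q^n$ is an \emph{$\ell$-read $(n,d)_q$-code} if $d_\ell(\bx,\by)\ge d$ for all distinct $\bx,\by\in\cC$. Its \emph{redundancy} is $n-\log_q|\cC|$.
\end{definition}

\subsection{Previous Results}

The following two results are used only for the sharper statements about $\ell=2$. The proof of \eqref{eq:main} does not depend on them.

\begin{lemma}[Sun and Ge \cite{SG}]\label{lem:SG}
We have $d_2(\bx,\by)\ge2$ for $\bx\ne\by$. Equality holds exactly when $\by$ arises from $\bx$ by replacing a substring $\boldsymbol{\alpha}_t(ab)$, $t\ge1$, with $\boldsymbol{\alpha}_t(ba)$. Moreover, $\rho_{q,2}(n,3)\ge\log_q\log_q n-o(1)$.
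\end{lemma}

\begin{lemma}[Kabatiansky and Panchenko \cite{KP}]\label{lem:KP}
As $P\to\infty$, there are binary codes of length $P$, minimum Hamming distance at least three, and size $(1-o(1))2^P/P$.
\end{lemma}

\section{Structure of Two Sequences with Close $\ell$-Read Vectors}\label{sec:char}

Let $e_0,\ldots,e_{q-1}$ be the unit vectors of $\mathbb{Z}^q$. Given $\bx,\by\in\Sigma_q^n$, define for $i\in\mathbb{Z}$
\[
\delta[i]=e_{x[i]}-e_{y[i]},\qquad \Delta[i]=\sum_{j=i-\ell+1}^{i}\delta[j].
\]
Then $d_\ell(\bx,\by)$ is the number of $i$ with $\Delta[i]\ne0$. Note that a nonzero $\delta[i]$ determines both $x[i]$ and $y[i]$.

List the positions at which $\bx$ and $\by$ differ in increasing order, and cut the list wherever two consecutive positions are at least $\ell$ apart. We call the resulting parts \emph{clusters}.

\begin{lemma}\label{lem:cluster}
No window of length $\ell$ meets two clusters, and there are at most $d_\ell(\bx,\by)/2$ clusters.
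\end{lemma}

\begin{IEEEproof}
The first claim follows from the definition. If a cluster starts at $i_0$ and ends at $i_1$, then $\Delta[i_0]=\delta[i_0]\ne0$ and $\Delta[i_1+\ell-1]=\delta[i_1]\ne0$. These two windows are distinct and meet no other cluster.
\end{IEEEproof}

\begin{lemma}\label{lem:three}
Assume that $\bx\ne\by$ have the same composition and $d_\ell(\bx,\by)\le3$. Then there are integers $p,s\ge1$ and $t\ge0$ such that $\bx$ and $\by$ differ exactly on the two progressions
\[
\{p+j\ell:0\le j<s+t\}\quad\text{and}\quad\{p+1+j\ell:0\le j<s+t\}.
\]
On each progression, $\bx$ and $\by$ have the forms $a_1^sa_2^t$ and $b_1^sb_2^t$, with $a_1\ne b_1$ and $a_2\ne b_2$.
\end{lemma}

\begin{IEEEproof}
Put $W[i]=\sum_{j\le i}\delta[j]$. Then $W$ is not identically zero, has finite support, and satisfies $\Delta[i]=W[i]-W[i-\ell]$. Every residue class modulo $\ell$ that meets the support of $W$ contains at least two indices with $\Delta[i]\ne0$. So there is only one such class, and along it $W$ changes value at most three times. Its values there are therefore
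\[
\ldots,0,\underbrace{A,\ldots,A}_{s},\underbrace{B,\ldots,B}_{t},0,\ldots
\]
with $A,B\ne0$. Since $\delta[i]=W[i]-W[i-1]$, we have $\delta[i]=W[i]$ on this class, $\delta[i]=-W[i-1]$ on the next class, and $\delta[i]=0$ elsewhere.
\end{IEEEproof}

For larger distances we use a coarser description. Define $\partial\bx\in\Sigma_q^n$ by $\partial x[i]=(x[i]-x[i-\ell])\bmod q$. The map $\partial$ is a bijection of $\Sigma_q^n$. For the rest of the paper, let $D=10$.

\begin{definition}\label{def:ball}
A sequence is \emph{quiet} if, for some residue class modulo $\ell$, at most $D$ of its entries with index in that class are nonzero. The empty sequence is quiet.

For a sequence $\bz$, let $\cB(\bz)$ be the set of sequences obtained from $\bz$ by changing at most $D$ positions, in such a way that the substring strictly between any two consecutive changed positions is quiet. In particular, $\bz\in\cB(\bz)$. The \emph{span} of $\bx\in\cB(\bz)$ is the length of the shortest interval containing all changed positions.
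\end{definition}

\begin{lemma}\label{lem:center}
If $d_\ell(\bx,\by)\le5$, then $\partial\bx,\partial\by\in\cB(\bz)$ for some $\bz\in\Sigma_q^n$.
\end{lemma}

\begin{IEEEproof}
Assume $\bx\ne\by$. By Lemma~\ref{lem:cluster}, there are one or two clusters.

Suppose first that there is one cluster, from $i_0$ to $i_1$. We show that $\partial\by\in\cB(\partial\bx)$. Since $\delta[i]-\delta[i-\ell]=\Delta[i]-\Delta[i-1]$, the set $E=\{i:\delta[i]\ne\delta[i-\ell]\}$ has at most $D$ elements. Let $i\in[1,n]\setminus E$. If $\delta[i]=0$, then $\partial x[i]=\partial y[i]$. If $\delta[i]\ne0$, then $\partial x[i]=\partial y[i]=0$. Hence $\partial\bx$ and $\partial\by$ differ only in $E$.

Let $p<p'$ be consecutive positions at which they differ. Then $i_0\le p<p'\le i_1+\ell$, so the window $[p-\ell+1,p]$ contains a position $j$ of the cluster. As $\partial\bx$ and $\partial\by$ agree on $[p+1,p'-1]$, every $i\equiv j\pmod\ell$ in this interval satisfies
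\[
x[i]-y[i]\equiv x[j]-y[j]\not\equiv0\pmod q.
\]
For such $i$ we have $\delta[i]\ne0$, and so $\partial x[i]=0$ unless $i\in E$. Thus the substring between $p$ and $p'$ is quiet.

Now suppose that there are two clusters. Let $\bx'$ agree with $\by$ on the first cluster and with $\bx$ elsewhere. No window meets both clusters, so $d_\ell(\bx',\bx)+d_\ell(\bx',\by)=d_\ell(\bx,\by)$. The first case applies to both pairs, and we take $\bz=\partial\bx'$.
\end{IEEEproof}

\section{Lower Bounds on the Redundancy}\label{sec:lower}

For $Q\ge2$ and $i\in[0,Q-1]$, let
\[
\bg_{i,Q}=(0\,1\,0^{\ell-2})^{i}(1\,0\,0^{\ell-2})^{Q-1-i}.
\]
Sequences of this kind underlie the clique covers in \cite{CKY,B1,SG}. Replacing a substring $\bg_{i,Q}$ with $\bg_{j,Q}$, $j\ne i$, changes exactly two entries of the read vector. Indeed, the partial sums $W$ from the proof of Lemma~\ref{lem:three} are then constant on one progression with difference $\ell$ and vanish elsewhere.

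\begin{theorem}\label{thm:lower}
Fix $d\ge3$, and let $t=\lfloor(d-1)/2\rfloor$ and $s=\lfloor t/2\rfloor$. Then
\[
\rho_{q,\ell}(n,d)\ge s\log_q n+(t-2s)\log_q\log_q n-O(1).
\]
\end{theorem}

\begin{IEEEproof}
Let $Q=\lfloor(\log_q n)/(2\ell)\rfloor$ and $N=\lfloor n/(2\ell q^\ell)\rfloor$. Divide the first half of $[1,n]$ into long slots of length $\ell(Q-1)$ and the second half into short slots of length $\ell$, ignoring remainders. Call a long slot \emph{active} if it holds some $\bg_{i,Q}$, and a short slot active if it holds some $\bg_{i,2}$.

In a random sequence the slots are independent. A long slot is active with probability at least $n^{-1/2}$, and a short slot with probability $2q^{-\ell}$. By the Chernoff bound, all but a fraction $n^{-\omega(1)}$ of the sequences have an active long slot and at least $N$ active short slots.

Partition these sequences into classes by letting the first active long slot and the first $N$ active short slots range over their active contents. Each class is a copy of $[0,Q-1]\times\{0,1\}^N$. In these coordinates, the codewords of an $\ell$-read $(n,d)_q$-code have Hamming distance at least $t+1$.

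If $t=2s$, fix the first coordinate and apply the Hamming bound. The code then has density at most $1/\binom Ns$ in each class. If $t=2s+1$, deleting the first coordinate leaves a binary code of the same size and distance at least $2s+1$. The density is then at most $1/\bigl(Q\binom Ns\bigr)$.
\end{IEEEproof}

\begin{remark}\label{rem:classical}
The same argument can be run with $\Theta(n)$ active slots of length $\ell(Q-1)$, for any fixed $Q$. It turns an $\ell$-read $(n,2t+1)_q$-code into a classical $Q$-ary code of length $\Theta(n)$ and distance $t+1$, whose density is no smaller up to an exponentially small error. So attaining Theorem~\ref{thm:lower} for $d=7$ would give classical codes of distance four within $O(\log\log n)$ of the Hamming bound over every alphabet. The best error term we know of for that problem is $O(\sqrt{\log n})$, due to Yekhanin \cite{Yek}.
\end{remark}

\section{$\ell$-Read Codes with a Minimum Distance of Three or Four}\label{sec:34}

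\subsection{Construction of $\ell$-Read $(n,4)_q$-Codes}

Call $i\in\mathbb{Z}$ a \emph{transition} of $\bx$ if $x[i-\ell]\ne x[i]$, and call $(x[i-\ell],x[i])$ its \emph{type}. For $r\in[0,\ell-1]$, let $M_r(\bx)$ be the sum of all transitions $i\equiv r\pmod\ell$.

\begin{theorem}\label{thm:four}
Let $P=\lceil2\log_q n\rceil$. Let $\cT$ be the set of $\bx\in\Sigma_q^n$ that are not constant on any progression in $[1,n]$ with difference $\ell$ and $P+1$ terms. Partition $\cT$ according to:
\begin{itemize}
\item the number of occurrences of each symbol, modulo $4$;
\item the number of transitions of each type in each residue class modulo $\ell$, taken modulo $4$;
\item the sum $\sum_{r=0}^{\ell-1}(r+1)M_r(\bx)$, modulo $4\ell^2P$.
\end{itemize}
Then every part is an $\ell$-read $(n,4)_q$-code, and some part has redundancy at most $\log_q\log_q n+O(1)$.
\end{theorem}

\begin{IEEEproof}
We have $|\cT|\ge(1-1/n)q^n$, and there are $O(\log n)$ parts. This gives the redundancy.

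Suppose that $\bx\ne\by$ lie in one part and $d_\ell(\bx,\by)\le3$. Since $\ell\sum_i\delta[i]=\sum_i\Delta[i]$, their symbol counts differ by at most three, and hence are equal. So Lemma~\ref{lem:three} applies.

Consider either progression of that lemma, and let $p_0$ be its first position and $r$ its residue class. Together with the preceding and following entries of this class, it gives the two walks
\[
u\to a_1\to a_2\to v\qquad\text{and}\qquad u\to b_1\to b_2\to v,
\]
whose steps occur at $p_0$, $p_0+s\ell$ and $p_0+(s+t)\ell$. If $t=0$, we take $a_2=a_1$ and $b_2=b_1$. All other transitions in this class are common to $\bx$ and $\by$. The counts of each type differ by at most three, so they are equal. Thus the two walks have the same multi-set of steps between distinct symbols.

We claim that $u\in\{a_1,b_1\}$. Otherwise the first walk must contain the step $u\to b_1$. This can only be its third step, so $a_2=u$. Likewise $b_2=u$, contradicting $a_2\ne b_2$. By symmetry, $v\in\{a_2,b_2\}$.

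Hence $p_0$ is a transition of exactly one of $\bx,\by$, and so is $p_0+(s+t)\ell$. They cannot both belong to the same sequence, since the middle step cannot make up a difference of two in the number of transitions. The middle step is then a transition of both sequences or of neither. Therefore
\[
M_r(\bx)-M_r(\by)=\pm(s+t)\ell .
\]

The two progressions carry distinct weights $w_1,w_2\in[1,\ell]$, so the last checksum differs by $(s+t)\ell(\pm w_1\pm w_2)\ne0$. Since $s,t\le P$, this number has absolute value less than $4\ell^2P$, a contradiction.
\end{IEEEproof}

\subsection{The Additive Constant for $2$-Read Codes}

The next construction is a signed variant of the odd-position checksum used in \cite{SG} for deletions.

\begin{theorem}\label{thm:three}
For every $q\ge2$, we have $\rho_{q,2}(n,3)\le\log_q\log_q n+o(1)$.
\end{theorem}

\begin{IEEEproof}
Let $P=\lceil\log_q n+\log_q\log_q n\rceil$, and let $p$ be the least prime exceeding $\max\{P,q\}$. By the prime number theorem, $p=(1+o(1))\log_q n$. Discard the sequences with an alternating substring of length $P$; they form a fraction at most $nq^{2-P}=o(1)$. Partition the rest by $\sum_i(-1)^ix[i]\bmod p$.

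Replacing $\boldsymbol{\alpha}_t(ab)$ with $\boldsymbol{\alpha}_t(ba)$ changes this sum by $\pm t(a-b)$, which is nonzero modulo $p$. By Lemma~\ref{lem:SG}, each part is a $2$-read $(n,3)_q$-code. Take the largest part.
\end{IEEEproof}

For binary codes of distance four, we combine the indicator sequence of \cite{SG} with Lemma~\ref{lem:KP}.

\begin{theorem}\label{thm:binary}
We have $\rho_{2,2}(n,4)\le\log_2\log_2 n+o(1)$.
\end{theorem}

\begin{IEEEproof}
Let $P=\lceil\log_2n+2\log_2\log_2n\rceil$. Let $\cT$ consist of the sequences in which every substring of length $P$ has at least two pairs of equal adjacent symbols. The excluded fraction is at most $2Pn2^{-P}=o(1)$. Define $F(\bx)\in\F_2^P$ by
\[
F(\bx)[r]=\sum_{p\in[1,n+1],\ p\equiv r\ (\mathrm{mod}\ P)}(x[p-1]+x[p]).
\]

Let $\bx\ne\by\in\cT$ satisfy $d_2(\bx,\by)\le3$. By Lemma~\ref{lem:cluster}, they differ exactly on an interval $[i,j]$. Their read vectors differ at $i$, at $j+1$, and at every $p\in[i+1,j]$ with $x[p-1]=x[p]$. There is at most one such $p$, so $j-i+1<P$. The summands in $F$ change only at $i$ and $j+1$, and hence $d_H(F(\bx),F(\by))=2$.

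It follows that the preimage in $\cT$ of any translate of the code in Lemma~\ref{lem:KP} is a $2$-read $(n,4)_2$-code. The average size of these preimages is $(1-o(1))2^n/P$.
\end{IEEEproof}

Theorem~\ref{thm:lower} and Lemma~\ref{lem:SG} supply the matching lower bounds.

\begin{corollary}\label{cor:34}
For $q,\ell\ge2$ and $d\in\{3,4\}$, we have $\rho_{q,\ell}(n,d)=\log_q\log_q n+O(1)$. Moreover,
\[
\rho_{q,2}(n,3)=\log_q\log_q n+o(1)\qquad\text{and}\qquad\rho_{2,2}(n,4)=\log_2\log_2 n+o(1).
\]
\end{corollary}

Sun and Ge \cite{SG} showed that the $2$-read $(n,3)_q$-codes are exactly the codes in which the single-insertion balls of distinct codewords share at most one sequence. These reconstruction codes therefore also have optimal redundancy $\log_q\log_q n+o(1)$.

\section{$\ell$-Read Codes with a Minimum Distance of Five or Six}\label{sec:56}

In view of Lemma~\ref{lem:center}, we look for a syndrome with $O(n)$ values that is injective on $\cB(\bz)$ for almost every $\bz\in\Sigma_q^n$.

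The idea is as follows. Suppose that we have such a syndrome for short blocks, with values in a field. Give the blocks distinct vector addresses, and record both the sum of their syndromes and the sum weighted by the addresses. A change by $s\ne0$ at address $\theta$ then shows up as $(s,s\theta)$, which identifies the block. This barely alters the ratio between the number of syndromes and the length. However, a long sequence contains blocks on which the short syndrome fails. We repair these by using a very small fraction of the addresses, so that the losses over all levels of the recursion are summable.

\subsection{Syndromes on Blocks}

Call a sequence \emph{$k$-free} if it has no quiet substring of length $k$.

\begin{lemma}\label{lem:ball}
Let $K=Dk$ and $\bx\in\cB(\bz)$.
\begin{itemize}
\item[(i)] We have $\bx[I]\in\cB(\bz[I])$ for every interval $I$.
\item[(ii)] If the span of $\bx$ exceeds $K$, then neither $\bz$ nor $\bx$ is $k$-free.
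\item[(iii)] Let $I$ be an interval such that $|I|\ge K$ and $\bz[I]$ is $k$-free. If a position to the left of $I$ is changed, then no position after the first $K$ positions of $I$ is changed. The mirror statement also holds.
\item[(iv)] For large $k$, at most a fraction $m2^{-k/(2\ell)}$ of the sequences in $\Sigma_q^m$ are not $k$-free.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Part (i) follows from Definition~\ref{def:ball}. For (ii), split the $K$ positions after the first change into $D$ intervals of length $k$. One of them contains no change, and so lies between two consecutive changes. Substrings of quiet sequences are quiet, so this interval is quiet in both $\bz$ and $\bx$. If (iii) failed, the same argument would apply to the first $K$ positions of $I$. For (iv), a random sequence of length $k$ is quiet with probability at most $\ell(qk)^Dq^{-\lfloor k/\ell\rfloor}\le2^{-k/(2\ell)}$.
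\end{IEEEproof}

A map on $\Sigma_q^m$ is \emph{separating} if it takes different values on any two distinct sequences at Hamming distance at most $2D$. By greedy coloring, there is a separating map into any set of size at least $(qm)^{2D}$.

\begin{definition}\label{def:scheme}
Let $a$ be a positive integer, and put $k=a^{13}$ and $K=Dk$. A \emph{scheme of order $a$ and length $m\ge K$} consists of:
\begin{itemize}
\item an $a$-dimensional space $V$ over $\F_2$, with a subspace $U=U_1\oplus\cdots\oplus U_5$;
\item separating maps $\phi_j:\Sigma_q^K\to U_j$ for $j\in[1,5]$;
\item a map $S:\Sigma_q^m\to V$, and a division of $\Sigma_q^m$ into \emph{good} and \emph{bad} sequences.
\end{itemize}
The elements of $\Sigma_q^m$ are called \emph{cores}. A \emph{block} is a sequence $\bb=(\bu,\bz,\bv)$ made of a core $\bz$ and two \emph{margins} $\bu,\bv\in\Sigma_q^K$. Its syndrome is
\[
\hat S(\bb)=\phi_1(\bu)+S(\bz)+\phi_2(\bv).
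\]
We require the following.
\begin{itemize}
\item[(S1)] For every core $\bz$, good or bad, and every $\bx\in\cB(\bz)\setminus\{\bz\}$ of span at most $K$, we have $S(\bx)-S(\bz)\notin U$.
\item[(S2)] The map $\hat S$ is injective on $\cB(\bb)$ for every block $\bb$ with a good core.
\item[(S3)] At most a fraction $2^{-a^4}$ of the cores are bad.
\end{itemize}
\end{definition}

Since $\cB(\bb)$ contains all single substitutions of $\bb$, conditions (S2) and (S3) imply $m+2K<2^a$.

\begin{lemma}\label{lem:base}
A scheme of order $a$ exists for every sufficiently large $a$.
\end{lemma}

\begin{IEEEproof}
A separating map on $\Sigma_q^K$ needs only $O(\log a)$ bits. So $V$ contains a direct sum $U_0\oplus\cdots\oplus U_5$ with separating maps $\phi_j:\Sigma_q^K\to U_j$. Take $m=K$ and $S=\phi_0$, and declare all cores good.
\end{IEEEproof}

\subsection{Repairing Bad Cores}

In this subsection and the next, fix a scheme of sufficiently large order $a$ and length $m$. Identify $V$ with the field $\F=\F_{2^a}$, and put
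\[
c=4D+1,\qquad w=2ac,\qquad a'=a+a^2w=a+82a^3 .
\]
Write $\kappa\in\F^w$ as $(\kappa_1,\ldots,\kappa_c)$ with $\kappa_i\in\F^{2a}$. Let $\Omega$ be the set of $\kappa$ such that, for each $i$, the entries of $\kappa_i$ span $\F$ over $\F_2$. There are fewer than $2^a$ hyperplanes in $\F$, and each contains all entries of a random $\kappa_i$ with probability $2^{-2a}$. Hence
\begin{equation}\label{eq:Omega}
|\Omega|\ge(1-c2^{-a})|\F|^w .
\end{equation}
For $f\in\F^c$, put $f*\kappa=(f_1\kappa_1^2,\ldots,f_c\kappa_c^2)$, where squares are taken entrywise. For $\kappa\in\Omega$, the map $f\mapsto f*\kappa$ is linear and injective.

\begin{lemma}\label{lem:kakeya}
Let $\kappa,\kappa'\in\Omega$, $s\in\F\setminus\{0\}$ and $f\in\F^c$. If $s\kappa+f*\kappa=s\kappa'$, then $f=0$ and $\kappa=\kappa'$.
\end{lemma}

\begin{IEEEproof}
Suppose $f_i\ne0$. The $\F_2$-linear map $\xi\mapsto s\xi+f_i\xi^2$ vanishes at $s/f_i\ne0$, so its image is a proper subspace of $\F$. This subspace contains all entries of $s\kappa_i'$, which span $\F$, a contradiction. Thus $f=0$, and then $\kappa=\kappa'$.
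\end{IEEEproof}

A \emph{$g$-array} is a family of cores $Z=(\bz_\theta)_{\theta\in\Omega^g}$, so that a $0$-array is a single core. The distance between two $g$-arrays is the total number of symbols in which they differ. A $(g+1)$-array $Z$ splits into $g$-arrays $Z_\kappa$, $\kappa\in\Omega$, according to the last component of the address.

Starting from the bad cores, we define recursively:
\begin{itemize}
\item a $g$-array is \emph{flagged} if it is within distance $D$ of a bad $g$-array;
\item a $g$-array is \emph{suspect} if it is within distance $2D$ of a bad $g$-array;
\item a $(g+1)$-array $Z$ is \emph{bad} if at least two of the $Z_\kappa$ are suspect, and \emph{good} otherwise.
\end{itemize}

\begin{lemma}\label{lem:rare}
At most a fraction $2^{-2^a}$ of the $a$-arrays are bad.
\end{lemma}

\begin{IEEEproof}
Let $\epsilon_g$ be the fraction of bad $g$-arrays. For $g\le a$, a $g$-array has at most $2^{a'}$ symbols, so the fraction of suspect $g$-arrays is at most $(q2^{a'})^{2D}\epsilon_g$. The subarrays of a random array are independent. Hence $\epsilon_{g+1}\le\Gamma\epsilon_g^2$, where
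\[
\Gamma=|\Omega|^2(q2^{a'})^{4D}=2^{O(a^3)}.
\]
By (S3), $\Gamma\epsilon_0\le1/2$. Therefore $\epsilon_a\le\Gamma\epsilon_a\le(\Gamma\epsilon_0)^{2^a}\le2^{-2^a}$.
\end{IEEEproof}

Since $(qm)^{2D}\le2^{4Da}$, there is a separating map $\psi:\Sigma_q^m\to\F^{4D}$. For an array $Z$, define $f(Z)\in\F^c$ by
\[
f(Z)=\begin{cases}\bigl(1,\sum_\theta\psi(\bz_\theta)\bigr),&\text{if $Z$ is flagged},\\ 0,&\text{otherwise}.\end{cases}
\]
We next define a correction term $C_g(Z)\in\F^{wg}$ for each $g$-array $Z$. Let $C_0$ be the empty vector, and let
\[
C_{g+1}(Z)=\Bigl(\ \sum_{\kappa:\ Z_\kappa\text{ not flagged}}C_g(Z_\kappa),\ \ \sum_{\kappa\in\Omega}f(Z_\kappa)*\kappa\ \Bigr).
\]
The following lemma shows that the address of a change can still be found after this term is added, and that a change in a bad core is then determined completely.

\begin{lemma}\label{lem:array}
Let $Z$ be a good $g$-array, $s\in\F\setminus\{0\}$, and $\theta,\theta'\in\Omega^g$. Let $X$ arise from $Z$ by changing at most $D$ symbols of $\bz_\theta$, and let $Y$ arise from $Z$ by changing at most $D$ symbols of $\bz_{\theta'}$. Suppose that
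\begin{equation}\label{eq:array}
s\theta+C_g(X)=s\theta'+C_g(Y).
\end{equation}
Then $\theta=\theta'$. If $\bz_\theta$ is bad, then also $X=Y$.
\end{lemma}

\begin{IEEEproof}
We use induction on $g$. For $g=0$ there is one address, and its core is good. Assume the claim for $g$, and consider $(g+1)$-arrays. Write $\theta=(\eta,\kappa)$ and $\theta'=(\eta',\kappa')$ with $\kappa,\kappa'\in\Omega$. The last $w$ coordinates of \eqref{eq:array} give
\begin{equation}\label{eq:last}
s\kappa+\bigl(f(X_\kappa)-f(Z_\kappa)\bigr)*\kappa=s\kappa'+\bigl(f(Y_{\kappa'})-f(Z_{\kappa'})\bigr)*\kappa'.
\end{equation}

Suppose $\kappa\ne\kappa'$. Since $Z$ is good, we may assume by symmetry that $Z_{\kappa'}$ is not suspect. Then neither $Z_{\kappa'}$ nor $Y_{\kappa'}$ is flagged, and the right side of \eqref{eq:last} is $s\kappa'$. This contradicts Lemma~\ref{lem:kakeya}.

So $\kappa=\kappa'$, and \eqref{eq:last} yields $f(X_\kappa)=f(Y_\kappa)$. The first coordinate of $f$ leaves two cases.
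\begin{itemize}
\item Both $X_\kappa$ and $Y_\kappa$ are flagged. Then $C_{g+1}(X)$ and $C_{g+1}(Y)$ agree in their first $wg$ coordinates, so $\eta=\eta'$. Thus $X$ and $Y$ can differ only in the core at $\theta$, and there in at most $2D$ symbols. Since $f(X_\kappa)=f(Y_\kappa)$, these two cores have the same image under $\psi$. Hence $X=Y$.
\item Neither is flagged. Then $Z_\kappa$ is good, since it is within distance $D$ of $X_\kappa$. The first $wg$ coordinates of \eqref{eq:array} give $s\eta+C_g(X_\kappa)=s\eta'+C_g(Y_\kappa)$, and the induction hypothesis applies.
\end{itemize}
This completes the induction.
\end{IEEEproof}

\subsection{The Recursive Step}

We now build a scheme of order $a'$. Its margins have length $K'=D(a')^{13}$. The symbols $k$ and $K$, and the unqualified word ``core'', continue to refer to the scheme of order $a$.

\begin{construction}\label{con}
Identify $\F^{wa}$, as a vector space over $\F$, with the extension field $\E$ of degree $wa$ over $\F$. Let $\alpha$ be a primitive element of $\E$, and let $N=|\E|-1$.

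Put $V'=\F\times\E$, which has dimension $a'$ over $\F_2$. Choose a direct sum $U_0'\oplus\cdots\oplus U_5'$ of $\F_2$-subspaces of $\E$, with separating maps $\phi_j':\Sigma_q^{K'}\to U_j'$. We regard $\E$ as the subspace $\{0\}\times\E$ of $V'$, and put $U'=U_1'\oplus\cdots\oplus U_5'$.

A \emph{new core} has the form
\[
\bz'=(\bp,\bb_1,\ldots,\bb_N,\tilde\bp),\qquad \bb_i=(\bu_i,\bz_i,\bv_i).
\]
The \emph{pads} $\bp,\tilde\bp$ and the margins $\bu_i,\bv_i$ have length $K$. If $\alpha^i\in\Omega^a$, then $\bz_i$ is a core with address $\alpha^i$. These cores form an $a$-array $Z$. Otherwise $\bz_i$ is a \emph{filler} of length $K$, and we put $\hat S(\bb_i)=\phi_1(\bu_i)+\phi_3(\bz_i)+\phi_2(\bv_i)$. The length of a new core is
\[
m'=2K(N+1)+K(N-|\Omega|^a)+m|\Omega|^a .
\]

Let $\pi(\bz')\in\Sigma_q^{K'}$ list the sums, modulo $q$, of the entries of $\bz'$ in each residue class modulo $K'$. Define $S'=(S_1',S_2')$ by
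\begin{align*}
S_1'(\bz')&=\phi_4(\bp)+\phi_5(\tilde\bp)+\sum_{i=1}^N\hat S(\bb_i),\\
S_2'(\bz')&=\begin{cases}\sum_{i=1}^N\hat S(\bb_i)\alpha^i+C_a(Z),&\text{if $\bz'$ is $k$-free},\\ \phi_0'(\pi(\bz')),&\text{otherwise}.\end{cases}
\end{align*}
Call $\bz'$ good if $Z$ is good and every sequence within Hamming distance $D$ of $\bz'$ is $k$-free.
\end{construction}

\begin{lemma}\label{lem:step}
Construction~\ref{con} gives a scheme of order $a'$, and
\[
\frac{m'}{2^{a'}}\ge(1-ca2^{-a})\,\frac{m}{2^a}.
\]
\end{lemma}

\begin{IEEEproof}
The inequality follows from $m'\ge m|\Omega|^a$ and \eqref{eq:Omega}. Also, since $m\ge K$ and $a$ is large,
\[
K'\le N\le m'\le(m+2K)(N+1)\le2^{a'}.
\]

We begin with an observation. Call the pads, margins, fillers and cores within $\bz'$ its \emph{pieces}. Every piece has length at least $K$, and adjacent pieces never use the same map $\phi_j$. Let $\bx'\in\cB(\bz')\setminus\{\bz'\}$ have span at most $K$. Then the changes meet one piece or two adjacent pieces. Put $s=S_1'(\bx')-S_1'(\bz')$.
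\begin{itemize}
\item[(O1)] If a core is changed, then all changes lie in its block, and $s\notin U$ by Lemma~\ref{lem:ball}(i) and (S1).
\item[(O2)] If no core is changed, then $s\in U$. Its component in $U_j$ is nonzero exactly when a piece using $\phi_j$ is changed.
\end{itemize}
In both cases $s\ne0$.

\emph{Condition (S1).} Let $\bx'\in\cB(\bz')\setminus\{\bz'\}$ have span at most $K'$. If the span is at most $K$, then $S_1'(\bx')\ne S_1'(\bz')$, so $S'(\bx')-S'(\bz')\notin U'$. Otherwise neither sequence is $k$-free, by Lemma~\ref{lem:ball}(ii). The changed positions are distinct modulo $K'$, so $1\le d_H(\pi(\bx'),\pi(\bz'))\le D$. Then $S_2'(\bx')-S_2'(\bz')$ is a nonzero element of $U_0'$, and again $S'(\bx')-S'(\bz')\notin U'$.

\emph{Condition (S2).} Let $\bb'=(\bu',\bz',\bv')$ be a new block with $\bz'$ good. Take an element of $\cB(\bb')$, and let $(s,\sigma)\in\F\times\E$ be the difference between its syndrome and that of $\bb'$. We show that $\bb'$ and $(s,\sigma)$ determine this element.

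Its new core is $k$-free, so the first formula for $S_2'$ applies. By Lemma~\ref{lem:ball}(iii), if $\bu'$ is changed, then all changes lie in $(\bu',\bp)$. Likewise, if $\bv'$ is changed, then all changes lie in $(\tilde\bp,\bv')$. If neither is changed, the span is at most $K$ by Lemma~\ref{lem:ball}(ii). So one of the following four cases occurs. The conditions on $s$ stated in them follow from (O1) and (O2) and are mutually exclusive, so $s$ identifies the case.

\emph{Case 1: all changes, if any, lie in $\bu',\bp,\tilde\bp,\bv'$.} Here $s\in U_4\oplus U_5$ and $\sigma\in U_1'\oplus U_2'$. These give the new images of the four sequences under their separating maps, and hence the sequences themselves.

\emph{Case 2: a pad and the adjacent margin $\bu_1$ or $\bv_N$ are changed.} Here $s\in U$ has nonzero components in both $U_1\oplus U_2$ and $U_4\oplus U_5$. The components show which end is affected and determine the new contents of both pieces.

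\emph{Case 3: there are changes, all in margins or fillers of the $\bb_i$.} Here $s$ is a nonzero element of $U_1\oplus U_2\oplus U_3$, with components $s_1,s_2,s_3$. Let $\bb_i$ contain the first change. The two margins of one $\bb_i$ are not adjacent, so $s_1$ and $s_2$ are both nonzero exactly when the changed pieces are $\bv_i$ and $\bu_{i+1}$. In that case $\sigma=(s_2+s_1\alpha)\alpha^i$, and $s_2+s_1\alpha\ne0$ because $\alpha\notin\F$. Otherwise all changes lie in $\bb_i$, and $\sigma=s\alpha^i$. Either way $(s,\sigma)$ determines $i$. The components of $s$ then determine the changed pieces and their new contents.

\emph{Case 4: a core $\bz_i$ is changed.} Here $s\notin U$, all changes lie in $\bb_i$, and
\[
\sigma=s\alpha^i+C_a(X)-C_a(Z),
\]
where $X$ is the changed array. By Lemma~\ref{lem:array}, $(s,\sigma)$ determines $i$. If $\bz_i$ is good, then $s$ determines the changed block by (S2). If $\bz_i$ is bad, then Lemma~\ref{lem:array} determines the changed core. Subtracting its contribution from $s$ leaves an element of $U_1\oplus U_2$, which determines the two margins.

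\emph{Condition (S3).} By Lemmas~\ref{lem:rare} and~\ref{lem:ball}(iv), the fraction of bad new cores is at most
\[
2^{-2^a}+(qm')^Dm'2^{-k/(2\ell)}\le2^{-2^a}+2^{O(a^3)-a^{13}/(2\ell)}.
\]
Since $(a')^4=O(a^{12})$, this is at most $2^{-(a')^4}$ for large $a$.
\end{IEEEproof}

\subsection{Construction of $\ell$-Read $(n,6)_q$-Codes}

The recursion produces only a sparse set of lengths. One more concatenation, this time without repairs, covers the others.

\begin{theorem}\label{thm:hash}
There is a map $h$ on $\Sigma_q^n$ with $O(n)$ values that is injective on $\cB(\bz)$ for all but a fraction $n^{-\omega(1)}$ of the sequences $\bz\in\Sigma_q^n$.
\end{theorem}

\begin{IEEEproof}
Fix a constant $a_0$ such that Lemmas~\ref{lem:base} and~\ref{lem:step} apply to all $a\ge a_0$ and $\sum_{a\ge a_0}ca2^{-a}\le1/2$. We obtain schemes of orders $a_0<a_1<\cdots$, where $a_{j+1}=a_j+82a_j^3$. Their lengths $m_j$ satisfy
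\begin{equation}\label{eq:ratio}
m_j/2^{a_j}\ge m_0/2^{a_0+1}\qquad\text{for all } j.
\end{equation}
For large $n$, choose $j$ with $2^{4a_j}\le n<2^{4a_{j+1}}$, and use the scheme of order $a=a_j$ and length $m=m_j$. Then $a\to\infty$ as $n\to\infty$, and $\log n=O(a^3)$.

Let $N=\lceil n/(m+2K)\rceil$, $\bar n=N(m+2K)\le2n$, and $R=\lceil\log_2(N+1)\rceil$. Since $m+2K<2^a$, we have $R\ge2a$. Let $\beta$ be a primitive element of $\F_{2^R}$, and let $\iota$ be an $\F_2$-linear bijection from $V$ onto the span of $1,\beta^2,\ldots,\beta^{2a-2}$. As $\beta$ has degree $R$ over $\F_2$, we have $\iota(V)\cap\beta\iota(V)=\{0\}$.

View a sequence of length $\bar n$ as $N$ blocks, and put
\[
\bar h(\bb_1,\ldots,\bb_N)=\Bigl(\sum_{i=1}^N\hat S(\bb_i),\ \sum_{i=1}^N\iota(\hat S(\bb_i))\beta^i\Bigr).
\]
This map takes at most $2^{a+R}\le4n2^a/m$ values, which is $O(n)$ by \eqref{eq:ratio}.

Suppose that $\bar\bz\in\Sigma_q^{\bar n}$ is $k$-free and all its cores are good. The fraction of sequences for which this fails is at most
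\[
N2^{-a^4}+2n2^{-k/(2\ell)}=n^{-\omega(1)}.
\]
Every element of $\cB(\bar\bz)$ has span at most $K$. Let $(s,\sigma)$ be the change it causes in $\bar h$. As in (O1) and (O2), there are three possibilities.
\begin{itemize}
\item If $s=0$, nothing is changed.
\item If $s\notin U$, all changes lie in one block $\bb_i$. Then $\sigma=\iota(s)\beta^i$ determines $i$, and (S2) determines the changed block.
\item Otherwise only margins are changed, and $s=s_1+s_2\ne0$ with $s_1\in U_1$ and $s_2\in U_2$. Let $\bb_i$ contain the first change. Then $\sigma=(\iota(s_2)+\beta\iota(s_1))\beta^i$ if both components are nonzero, and $\sigma=\iota(s)\beta^i$ otherwise. The coefficient of $\beta^i$ is known and nonzero, so $i$ is determined. Then $s_1$ and $s_2$ determine the changed margins.
\end{itemize}
Thus $\bar h$ is injective on $\cB(\bar\bz)$.

By averaging, there is $\bv\in\Sigma_q^{\bar n-n}$ such that $\bar h$ is injective on $\cB((\bz,\bv))$ for all but a fraction $n^{-\omega(1)}$ of the $\bz\in\Sigma_q^n$. If $\bx\in\cB(\bz)$, then $(\bx,\bv)\in\cB((\bz,\bv))$. So $h(\bx)=\bar h(\bx,\bv)$ has the required property.
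\end{IEEEproof}

\begin{theorem}\label{thm:six}
There is an $\ell$-read $(n,6)_q$-code with redundancy at most $\log_q n+O(1)$.
\end{theorem}

\begin{IEEEproof}
Take $h$ from Theorem~\ref{thm:hash}, and call $\bz$ exceptional if $h$ is not injective on $\cB(\bz)$. Let $\cT$ be the set of $\bx\in\Sigma_q^n$ such that no exceptional sequence lies within Hamming distance $D$ of $\partial\bx$. Since $\partial$ is a bijection, $\cT$ omits a fraction at most $(qn)^Dn^{-\omega(1)}=o(1)$ of $\Sigma_q^n$.

Let $\cC$ be a largest subset of $\cT$ on which $h(\partial\bx)$ is constant. Its redundancy is at most $\log_q n+O(1)$. Suppose that $\bx,\by\in\cC$ satisfy $d_\ell(\bx,\by)\le5$. By Lemma~\ref{lem:center}, $\partial\bx$ and $\partial\by$ lie in a common set $\cB(\bz)$. As $\bx\in\cT$, the sequence $\bz$ is not exceptional. Hence $\partial\bx=\partial\by$, and so $\bx=\by$.
\end{IEEEproof}

Together with Theorem~\ref{thm:lower}, this gives our main result.

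\begin{corollary}\label{cor:56}
For $q,\ell\ge2$ and $d\in\{5,6\}$, we have $\rho_{q,\ell}(n,d)=\log_q n+O(1)$. For every fixed $d\ge7$, we have $\rho_{q,\ell}(n,d)\ge\log_q n+\log_q\log_q n-O(1)$.
\end{corollary}

\section{Conclusion}\label{sec:concl}

We have determined the optimal redundancy of $\ell$-read codes up to an additive constant for every alphabet, every read length and every minimum distance up to six. For $\ell=2$, the constant is also determined when $d=3$, and when $d=4$ and $q=2$.

We have not determined the constant in the other cases with $4\le d\le6$. The constant in Theorem~\ref{thm:six} is large, and the proof gives no efficient encoder. We also do not know whether Theorem~\ref{thm:lower} is tight for $d\ge7$. By Remark~\ref{rem:classical}, a positive answer would require progress on classical nonbinary codes, even when $q=2$.

\begin{thebibliography}{99}

\bibitem{Mao}
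W.~Mao, S.~N. Diggavi, and S.~Kannan, ``Models and information-theoretic bounds for nanopore sequencing,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.

\bibitem{B1}
A.~Banerjee, Y.~Yehezkeally, A.~Wachter-Zeh, and E.~Yaakobi, ``Error-correcting codes for nanopore sequencing,'' arXiv:2305.10214, 2023.

\bibitem{XC}
H.~Xie and Z.~Chen, ``First-order optimal codes for an adversarial nanopore channel,'' arXiv:2601.21236, 2026.

\bibitem{YG1}
Z.~Ye and G.~Ge, ``Deletion-correcting codes for the $\ell$-symbol read channel,'' arXiv:2606.26434, 2026.

\bibitem{SG}
Y.~Sun and G.~Ge, ``Bounds and constructions of $\ell$-read codes under the Hamming metric,'' arXiv:2403.11754, 2024.

\bibitem{B2}
A.~Banerjee, Y.~Yehezkeally, A.~Wachter-Zeh, and E.~Yaakobi, ``Correcting multiple substitutions in nanopore-sequencing reads,'' arXiv:2505.02447, 2025.

\bibitem{Cai}
K.~Cai, H.~M. Kiah, T.~T. Nguyen, and E.~Yaakobi, ``Coding for sequence reconstruction for single edits,'' arXiv:2001.01376, 2020.

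\bibitem{YG2}
Z.~Ye and G.~Ge, ``Substring edit correcting codes and optimal single burst-deletion correcting codes,'' arXiv:2610.05696, 2026.

\bibitem{KP}
G.~A. Kabatiansky and V.~I. Panchenko, ``Unit sphere packings and coverings of the Hamming space,'' \emph{Problems Inform. Transmission}, vol.~24, no.~4, pp.~261--272, 1988.

\bibitem{SS}
S.~Saraf and M.~Sudan, ``Improved lower bound on the size of Kakeya sets over finite fields,'' arXiv:0808.2499, 2008.

\bibitem{Gacs}
P.~G\'acs, ``Reliable computation with cellular automata,'' \emph{J. Comput. System Sci.}, vol.~32, no.~1, pp.~15--78, 1986.

\bibitem{CKY}
J.~Chrisnata, H.~M. Kiah, and E.~Yaakobi, ``Optimal reconstruction codes for deletion channels,'' arXiv:2004.06032, 2020.

\bibitem{Yek}
S.~Yekhanin, ``Nonlinear fixed-distance codes via real lifts of moment configurations,'' arXiv:2610.19960, 2026.

\end{thebibliography}

\end{document}
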